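\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ev}{\operatorname{ev}}

\title{Kirwan Surjectivity for Nonabelian Actions on Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

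\begin{document}
\maketitle

\begin{abstract}
Let a nonabelian compact connected Lie group act on a closed contact manifold, with $0$ a regular value of the moment map. We prove that the Kirwan map is surjective at every nonzero regular level, and that at level zero its image is a Lagrangian subspace of the rational cohomology of the contact quotient. Thus the cokernel is dual to the image, which answers the cokernel part of a question of Lerman for these groups. No $K$-contact or fillability hypothesis is needed. Both statements fail for the circle and the two-torus. The proof combines Morse theory with a count of holomorphic spheres.
\end{abstract}

\tableofcontents

\section{Introduction}

By Kirwan's theorem \cite{Kir}, every rational cohomology class on a regular symplectic quotient of a compact Hamiltonian $G$-manifold comes from an equivariant class. Lerman observed that this fails for contact quotients, already for a linear circle action on $S^3$, and asked for the kernel and cokernel of the contact Kirwan map \cite{Ler04}. Casselmann \cite{Cas} restored surjectivity for torus actions on $K$-contact manifolds by passing to the basic cohomology of the Reeb foliation. On a general contact manifold, the following example seems to leave no room for a positive result.

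\begin{example}\label{ex:T3}
Give $M=(\R/2\pi\mathbb Z)^3$ the contact form $\cos(kz)\,dx+\sin(kz)\,dy$, $k\geq1$, and let $S^1$ translate $x$. The moment map is $\cos(kz)$, so the contact quotient consists of $2k$ circles. Its cohomology has dimension $4k$, whereas the image of $H^*_{S^1}(M)=H^*(T^2)$ has dimension $2$.
\end{example}

We show that such behavior is confined to abelian groups. Let $G$ act on $M$, preserving a contact form, with moment map $\Psi\colon M\to\g^*$. For $\nu\neq0$ with coadjoint stabilizer $G_\nu$, put
\[
M_0=\Psi^{-1}(0)/G,\qquad M_\nu=\Psi^{-1}(\R_{>0}\,\nu)/G_\nu .
\]
The first space is the contact quotient. The second is the symplectic quotient of the symplectization at level $\nu$. All (co)homology has rational coefficients.

\begin{theorem*}
Let $(M,\alpha)$ be a closed contact manifold and $G$ a nonabelian compact connected Lie group acting on $M$ and preserving $\alpha$. Assume that $0$ is a regular value of $\Psi$.
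\begin{enumerate}[(i)]
\item If $\nu\neq0$ and $\Psi$ is transverse to $\R_{>0}\,\nu$, then the Kirwan map
\[\kappa_\nu\colon H^*_{G_\nu}(M)\longrightarrow H^*(M_\nu)\]
is surjective.
\item The image $I$ of the Kirwan map $\kappa_0\colon H^*_G(M)\to H^*(M_0)$ is its own annihilator under the Poincar\'e pairing. In particular, with $d=\dim M_0$,
\[\dim I=\tfrac12\dim H^*(M_0),\qquad (\operatorname{coker}\kappa_0)^k\cong (I^{d-k})^*.\]
\end{enumerate}
\end{theorem*}

In contrast with Example \ref{ex:T3}, the Betti numbers of $M_0$ are therefore bounded in terms of the smooth action alone. If $M$ is a rational homology sphere, then $H^{\mathrm{even}}(M_0)$ consists of characteristic classes, whatever the invariant contact structure. Both parts of the theorem are false for $S^1$ and $T^2$. We do not decide whether they hold for tori of higher rank, and we do not give generators for the kernel of $\kappa_0$.

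The proof in \cite{Cas} applies Morse--Bott theory to components of $\Psi$ and depends on the Reeb flow being isometric. The localization formulas of Casselmann and Fisher \cite{CF} have the same hypothesis, and Lin and Wang's extension of surjectivity to presymplectic manifolds \cite{LW} needs a Riemannian foliation. For general contact manifolds, the closest results that we know are the connectedness and convexity theorems of Lerman \cite{Ler02} and Chiang and Karshon \cite{CK} for tori of rank greater than two.

We work on the symplectization, where Kirwan's Morse theory applies as long as the moment map stays away from zero. It extends classes from $M_\nu$ to a set $\{\Psi^X>0\}$, and by Example \ref{ex:T3} it can do no more in general. To go further, we take for $X$ a root and reduce by the corresponding $SU(2)$. The resulting open symplectic orbifold is fibered by spheres along part of its end. Counting holomorphic spheres extends integration over these fibers to an operator on the interior, and this removes the obstruction. The idea of propagating spheres inward from the boundary comes from the theorem of Eliashberg, Floer and McDuff on symplectic fillings \cite{McD}. In our situation the zero level of $SU(2)$ may be singular and the end is not of contact type, so we control the spheres by a monotonicity estimate for their preimages before reduction. The count itself uses the virtual class of Chen and Ruan \cite{CR}.

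Section \ref{sec:contact} contains the Morse theory and Section \ref{sec:spheres} the holomorphic spheres. Part (i) is proved in Section \ref{sec:surj} and illustrated in Section \ref{sec:ex}, which also contains the abelian counterexamples. Part (ii) is proved in Section \ref{sec:coker}.

\section{Contact Manifolds}\label{sec:contact}

\subsection{Preliminaries}

A map is surjective in cohomology if and only if it is injective in homology. We often use the second formulation, since it passes to increasing unions. For a locally free action of a compact group, equivariant (co)homology is that of the quotient orbifold. Oriented orbifolds satisfy Poincar\'e--Lefschetz duality. If $T$ is a maximal torus of a compact connected group $G$, with Weyl group $\mathcal W$, then for any $G$-space $Y$,
\begin{equation}\label{eq:TG}
H^*_T(Y)=H^*(BT)\otimes_{H^*(BG)}H^*_G(Y),\qquad H^*_G(Y)=H^*_T(Y)^{\mathcal W},
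\end{equation}
and $H^*(BT)$ is free of rank $|\mathcal W|$ over $H^*(BG)$. We identify $\g^*$ with $\g$ by an invariant inner product and write $B(\nu,\rho)$ for an open ball in $\g$.

\subsection{Contact Moment Map}

Throughout, $(M,\alpha)$ is a closed contact manifold and all actions preserve $\alpha$. The moment map is given by $\Psi^X=\alpha(X_M)$. The \emph{symplectization} is
\[N=M\times\R_{>0},\qquad \omega=d(t\alpha),\qquad \Phi=t\Psi,\]
where $\Phi$ is its moment map. \emph{Dilations} are the maps $(m,t)\mapsto(m,st)$. For $\nu\ne0$, the projection identifies $\Phi^{-1}(\nu)$ with $\Psi^{-1}(\R_{>0}\nu)$, and $\nu$ is a regular value of $\Phi$ exactly when $\Psi$ is transverse to this ray.

In the rest of this section, $G$ is compact and connected, $T$ is a maximal torus, and $0$ is a regular value of $\Psi$. Since $d\Psi^X=-\iota_{X_M}d\alpha$, the action on $Z=\Psi^{-1}(0)$ is locally free. If $q$ is the projection of an invariant tubular neighborhood of $Z$, then $(q,\Psi)$ identifies a neighborhood of $Z$ with $Z\times B(0,\epsilon)$. Hence, for bounded $C\subset\g$ and large $t_0$, we have a diffeomorphism
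\begin{equation}\label{eq:end}
(q,t,\Phi)\colon\ \Phi^{-1}(C)\cap\{t\geq t_0\}\ \longrightarrow\ Z\times[t_0,\infty)\times C .
\end{equation}
If $C$ is compact and $0\notin C$, the sets $\Phi^{-1}(C)\cap\{t\leq \mathrm{const}\}$ are compact.

\begin{lemma}\label{lem:balls}
Let $\nu\in\ft$ lie in an open Weyl chamber and let $0<\rho_0<\rho_1<|\nu|$. Then $H^T_*(\Phi^{-1}B(\nu,\rho_0))\to H^T_*(\Phi^{-1}B(\nu,\rho_1))$ is injective.
\end{lemma}

\begin{proof}
Let $O=G\nu$, with the symplectic form whose moment map is $\eta\mapsto-\eta$. The norm square of the moment map on $N\times O$ is $f(x,\eta)=|\Phi(x)-\eta|^2$, and
\[\{f<\rho^2\}=G\times_T\Phi^{-1}B(\nu,\rho).\]
Fix $\rho_2\in(\rho_1,|\nu|)$. By \eqref{eq:end}, the part $t\geq t_0$ of $\{f<\rho_2^2\}$ is a cylinder on which $f$ is independent of $t$ and $G$ acts locally freely. Cut it off at $t=t_0+1$ and double along the boundary. Then $f$ extends to a smooth invariant function on the double, proper as a map to $[0,\rho_2^2)$.

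A critical point with $f>0$ has infinite stabilizer, so it lies outside the cylinder. Near each such compact critical set, our function is thus the norm square of a moment map. By \cite[Chapters 4, 5 and 10]{Kir}, it is minimally degenerate there, and the equivariant Euler class of the negative normal bundle is not a zero divisor. Consequently, restriction from a sublevel set of the double to a lower one is surjective in $G$-equivariant cohomology. Folding the double shows that the same holds for the truncated sublevel sets, and these are deformation retracts of the original ones.
\end{proof}

\begin{proposition}\label{prop:half}
Let $\nu$ lie in an open Weyl chamber, let $X$ be a unit vector in its closure, and let $0<\delta<\langle\nu,X\rangle$. Then the projection $\Phi^{-1}B(\nu,\delta)\to\{\Psi^X>0\}$ is injective on $H^T_*$.
\end{proposition}

\begin{proof}
Put $h=\langle\nu,X\rangle-\delta>0$ and $B_s=B(\nu+sX,\delta+s)$ for $s\geq0$. All centers lie in the open chamber. If $s<s'\leq s+h/3$, then
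\[B_s\subset B_{s'}\subset B(\nu+sX,\delta+s+2h/3),\]
and the last radius is less than $\langle\nu,X\rangle+s\leq|\nu+sX|$. By Lemma \ref{lem:balls}, the inclusion $\Phi^{-1}B_s\subset\Phi^{-1}B_{s'}$ is injective on $H^T_*$. Hence so is the inclusion of $\Phi^{-1}B_0$ in $\bigcup_s\Phi^{-1}B_s=\{\Phi^X>h\}$. The projection of this set to $\{\Psi^X>0\}$ is a homotopy equivalence.
\end{proof}

\section{Holomorphic Spheres}\label{sec:spheres}

\subsection{Reduction by \texorpdfstring{$SU(2)$}{SU(2)}}\label{sub:setup}

Let $K=SU(2)$, let $A$ be a torus, and let $K\times A$ act on $(M,\alpha)$. Write $\Psi_K$ and $\Phi_K$ for the moment maps of $K$. We do \emph{not} assume that $0$ is a regular value of $\Psi_K$.

To keep track of $A$, fix $l\geq1$ and let $E=(S^{2l+1})^{\dim A}$ with its standard free $A$-action. The quotient $B=E/A$ is a product of projective spaces, with K\"ahler form $\omega_B$. For an $A$-space $Y$, put $Y_A=Y\times_AE$.

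Let $S^2\subset\kk$ be the unit sphere, with the invariant K\"ahler structure whose moment map is $\eta\mapsto-\eta$, and let $a$ be its area. The zero level of the moment map on $\widetilde N=N\times S^2$ is
\[\Lambda=\{(x,\eta)\mid\Phi_K(x)=\eta\}\cong M\setminus\Psi_K^{-1}(0).\]
If $Y\in\kk$ fixes $(x,\eta)\in\Lambda$, then $Y$ is a multiple of $\eta$ and $\langle\eta,Y\rangle=t\alpha(Y_M)=0$. So $K$ acts locally freely on $\Lambda$, and $\Lambda/K$ is a symplectic orbifold.

Let $M^\circ\subset M$ be the open set of points with finite $K$-stabilizer, and put $Z^\circ=M^\circ\cap\Psi_K^{-1}(0)$. This is a closed submanifold of $M^\circ$ with complement $\Lambda$. If $q$ is an invariant tubular projection onto $Z^\circ$, then $(q,\Psi_K)$ identifies a neighborhood of $Z^\circ$ with a neighborhood of $Z^\circ\times\{0\}$ in $Z^\circ\times\kk$. Define orbifolds
\[W=\Lambda_A/K,\qquad P=(Z^\circ\times S^2)_A/K,\qquad Q=Z^\circ_A/K .\]
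The inclusion of a small normal sphere bundle of $Z^\circ$ gives a map $i\colon P\to W$. The projection $\pi\colon P\to Q$ is an oriented $S^2$-orbibundle. We write $\pi_!$ for integration over its fibers and $\pi^!\colon H_*(Q)\to H_{*+2}(P)$ for the dual map. The aim of this section is the following result.

\begin{proposition}\label{prop:sweep}
If $c\in H_*(P)$ satisfies $i_*c=0$, then $i_*\pi^!\pi_*c=0$.
\end{proposition}

Call an almost complex structure $J$ on $N$ \emph{homogeneous} if it is compatible with $\omega$ and invariant under $K\times A$ and dilations. It makes $\widetilde N$ an almost K\"ahler manifold, with metric $g$. The tangent space of $\Lambda/K$ at the image of $y\in\Lambda$ is identified with the \emph{horizontal space} $(\kk y\oplus J\kk y)^\perp\subset T_y\widetilde N$. Thus $\Lambda/K$ is almost K\"ahler as well.

Using the standard connection on $E\to B$, we get an almost complex structure on $W$, again called $J$, for which $W\to B$ is holomorphic. Minimal coupling gives a closed two-form $\tau$ on $W$ which restricts to the reduced form on each fiber $\Lambda/K$. On any relatively compact subset of $W$, the form $\tau+k\omega_B$ tames $J$ for large $k$.

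\subsection{A Diameter Bound}

We measure distance in $\Lambda/K$ as distance between orbits in $\widetilde N$. Since $\sqrt t$ is Lipschitz on $N$ and bounded away from zero on $\Lambda$, bounded subsets of $\Lambda/K$ are relatively compact. Stable maps to an orbifold are meant in the sense of \cite{CR}. In particular, they are representable, and their nodes may be orbifold points.

\begin{lemma}\label{lem:diam}
For every homogeneous $J$ there is $R>0$ such that every $J$-holomorphic stable map to $\Lambda/K$ of area at most $a$ has image of diameter at most $R$.
\end{lemma}

\begin{proof}
All constants below are positive and independent of the map. Dilations rescale the metric of $N$ and preserve $J$ and the fundamental vector fields. As $M$ is compact, the curvature, $|\nabla J|$ and $|\nabla Y_{\widetilde N}|/|Y|$, for $0\neq Y\in\kk$, are therefore bounded on a uniform neighborhood of $\Lambda$ in $\widetilde N$. The injectivity radius is bounded below there.

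\emph{Step 1: the action is uniformly locally free.} Fix a unit vector $Y\in\kk$. The zero set of $Y_M$ is a submanifold along which $Y_M$ vanishes to exactly first order in normal directions. Both $\Psi^Y$ and $d\Psi^Y$ vanish on it. Thus $|\Psi^Y|\leq C|Y_M|^2$, and by homogeneity $|\Phi^Y|\leq C|Y_N|^2$. All unit vectors of $\kk$ are conjugate, so $C$ is independent of $Y$. At $(x,\eta)\in\Lambda$ we have $\Phi^Y(x)=\langle\eta,Y\rangle$. If this number has absolute value at least $1/2$, then $|Y_N|$ is bounded below; otherwise $|Y_{S^2}|$ is. Hence
\begin{equation}\label{eq:free}
|Y_{\widetilde N}|\geq c_1|Y|\quad\text{on }\Lambda,\text{ for all }Y\in\kk .
\end{equation}

\emph{Step 2: mean curvature.} Let $u\colon\Sigma\to\Lambda/K$ be a nonconstant component. Pulling back $\Lambda$ gives a closed five-manifold $\widetilde\Sigma$ and an equivariant map $\tilde u\colon\widetilde\Sigma\to\widetilde N$. It is an immersion outside finitely many orbits. Its tangent space at $y$ is the orthogonal sum of $\kk y$ and a horizontal complex line.

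By \eqref{eq:free}, an orthonormal basis of $\kk y$ is given by fundamental fields of bounded elements $Y\in\kk$. These contribute the bounded terms $(\nabla_{Y_{\widetilde N}}Y_{\widetilde N})^\perp$ to the mean curvature of $\tilde u$. For a local orthonormal frame $e,Je$ of the complex line, we have
\[\nabla_ee+\nabla_{Je}(Je)=(\nabla_{Je}J)e+J(\nabla_eJ)e+J[Je,e].\]
The first two terms on the right are bounded. The bracket is tangent to $\widetilde\Sigma$, and $J$ maps its horizontal part to a tangent vector. Its component in $\kk y$ is bounded, by \eqref{eq:free} and the identity $g([Je,e],Y_{\widetilde N})=-d(Y_{\widetilde N}^\flat)(Je,e)$. So $\tilde u$ has uniformly bounded mean curvature.

The exceptional orbits contribute nothing to the first variation, since the boundaries of small tubes around them have four-volume tending to zero. The monotonicity formula \cite[Section 5]{All} now gives $r_0,c_2>0$ with
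\begin{equation}\label{eq:mono}
\operatorname{vol}_5\big(\tilde u^{-1}(B_{r_0}(y))\big)\geq c_2\quad\text{for all }y\in\tilde u(\widetilde\Sigma),
\end{equation}
where $B_{r_0}(y)$ is the metric ball in $\widetilde N$.

\emph{Step 3: local volume of orbits.} Choose an equivariant embedding $j$ of $M$ in an orthogonal $K$-representation $V$. The equivariant map
\[\widetilde N\to V\oplus\kk,\qquad (m,t,\eta)\mapsto(\sqrt t\,j(m),\eta)\]
is Lipschitz, and it embeds each level set of $t$ with uniformly bounded distortion. The orbits in $V\oplus\kk$ form a semialgebraic family. So there is a uniform bound for the number of isolated intersection points of an orbit with an affine subspace. By the Cauchy--Crofton formula, the part of any orbit in $\Lambda$ that lies in a ball of radius $r_0$ has bounded three-volume. The finite stabilizers have bounded order, so the bound persists if we count with the multiplicity of the orbit map.

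Away from the exceptional orbits, $\widetilde\Sigma\to\Sigma$ is a Riemannian submersion for the induced metrics. Fubini's theorem and \eqref{eq:mono} show that $u$ has area at least some $c_3>0$ in every $r_0$-ball centered on its image. A stable map of area at most $a$ thus admits at most $a/c_3$ disjoint such balls. Its image is connected, so its diameter is bounded.
\end{proof}

\subsection{Spheres in the End}

Let $Z'$ be a relatively compact invariant open subset of $Z^\circ$. For small $\epsilon$, the map $(q,\Psi_K)$ identifies an open set $U\subset M$ with $Z'\times B(0,\epsilon)$. Then $(q,t,\eta)$ identifies the part of $\Lambda$ over $U$ with $Z'\times(1/\epsilon,\infty)\times S^2$. Let $W_U\subset W$ be the corresponding open set. It is an $S^2$-orbibundle
\[p\colon W_U\longrightarrow \big(Z'\times(1/\epsilon,\infty)\big)_A/K .\]
Its fibers are orbifolds $S^2/\Gamma$ with $\Gamma$ finite. We call the maps $S^2\to S^2/\Gamma\subset W_U$ \emph{fiber spheres}.

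\begin{lemma}\label{lem:end}
If $\epsilon$ is small, there is a homogeneous $J$ with the following properties.
\begin{enumerate}[(i)]
\item The fiber spheres are holomorphic and unobstructed, with $\tau$-area $a$ and Chern number $2$.
\item Every genus zero stable map to $W_U$ with untwisted marked points, $\omega_B$-area $0$ and $\tau$-area $a$ is a fiber sphere, possibly with constant components attached.
\end{enumerate}
\end{lemma}

\begin{proof}
On $U\times\R_{>0}\subset N$, let $\CV$ be the kernel of the differential of the map $(m,t)\mapsto[q(m),t]\in(Z'\times\R_{>0})/K$. Along $Z'\times\R_{>0}$ it is the sum of the isotropic orbit directions and of $\ker d(q,t)$. The form $\omega$ pairs these summands perfectly, through $d\Phi_K$. So $\CV$ is symplectic for small $\epsilon$. Let $\CH$ be its symplectic complement. Choose an invariant metric on $N$, scaling like $\omega$ under dilations, for which $\CV\perp\CH$ over $U$. Polar decomposition gives a homogeneous $J$ preserving $\CV$ and $\CH$.

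The form $\alpha|_{Z'}$ is $K$-basic. Hence $\sigma=d(t\,q^*\alpha)$ has $\CV$ in its kernel and descends to an exact form on the part of $\Lambda/K$ over $U$. Along $Z'\times\R_{>0}$, the bundle $\CH$ is tangent to $Z'\times\R_{>0}$, so $\sigma=\omega$ on $\CH$ there. After shrinking $\epsilon$ we obtain
\begin{equation}\label{eq:tame}
\sigma(h,Jh)>0\quad\text{for }0\neq h\in\CH .
\end{equation}
Since $\kk y\oplus J\kk y\subset\CV\oplus TS^2$, the horizontal space at $y$ is the sum of $\CH$ and a complex line in $\CV\oplus TS^2$. This line is tangent to the fiber of $p$. So the fiber spheres are holomorphic. Their area is $a$, because $\omega$ is exact.

Trivialize the normal bundle of a fiber sphere by $dp$. The normal linearized Cauchy--Riemann operator becomes
\[\zeta\longmapsto d\zeta+J_z\circ d\zeta\circ j_{S^2},\qquad \zeta\colon S^2\to\R^{2m},\]
where $J_z$ is the complex structure induced on the normal space at $z\in S^2$. By \eqref{eq:tame}, all $J_z$ are tamed by one constant symplectic form, namely $\sigma\oplus\omega_B$. So the normal bundle has degree zero and the operator has index $2m$. By Stokes' theorem its kernel consists of the constants. Hence it is surjective, which proves (i). Deforming $J_z$ to a constant through tame structures shows also that the canonical orientation of the family of fiber spheres is its symplectic orientation.

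A map as in (ii) lies in a fiber of $W\to B$. By \eqref{eq:tame} and the exactness of $\sigma$, it lies in a single fiber $S^2/\Gamma$ of $p$. Its domain is a tree of spheres with orbifold points only at the nodes. Removing leaves one at a time shows that its orbifold fundamental group is trivial. So the map lifts to $S^2$. The lift has area $a$, hence degree one.
\end{proof}

\subsection{Extending Integration over the Fiber}

We use Gromov--Witten theory only through the following statement.

\begin{theorem}[\cite{CR,FO}]\label{thm:vfc}
Let $\mathcal X$ be a symplectic orbifold with a tame almost complex structure. Consider the space of genus zero stable maps to $\mathcal X$ of Chern number $2$ with two untwisted marked points.
\begin{enumerate}[(i)]
\item The maps with area at most a given number and image in a given compact set form a compact subset. The evaluation maps $\ev_1,\ev_2$ are continuous.
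\item The space has an oriented Kuranishi structure of dimension $\dim\mathcal X+2$. Thus each open subset $\CM$ carries a virtual class
\[\textstyle\int^{\mathrm{vir}}\colon\check H_c^{\dim\mathcal X+2}(\CM)\to\Q .\]
On the open set of unobstructed maps with smooth domain, it is integration over this oriented orbifold.
\end{enumerate}
\end{theorem}

In \cite{CR} the target is compact. This is used only to confine the maps as in (i), since a Kuranishi chart is built from a neighborhood of the image of one map. For virtual classes with compact supports and in \v Cech theory, see \cite[Part I]{FOOO} and \cite{TF}.

\begin{proof}[Proof of Proposition \ref{prop:sweep}]
Choose invariant open sets $Z''\Subset Z'\Subset Z^\circ$ such that $c$ is represented over $Z''$. Take $J$ as in Lemma \ref{lem:end} and $R$ as in Lemma \ref{lem:diam}. Call a stable map to $W$ \emph{admissible} if it is of the type considered in Theorem \ref{thm:vfc} and has $\omega_B$-area $0$ and $\tau$-area $a$. These area conditions are locally constant. An admissible map lies in a fiber $\Lambda/K$ of $W\to B$, so its diameter is at most $R$.

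Let $\CE\subset W_U$ be the open set corresponding to $Z''\times(t_1,t_1+1)\times S^2$. By homogeneity, its fiberwise distance from $W\setminus W_U$ is at least a constant times $\sqrt{t_1}$ for large $t_1$. Fix $t_1$ so that this exceeds $R$. By Lemma \ref{lem:end}, the admissible maps with $\ev_2\in\CE$ are exactly the fiber spheres in $\CE$ with two marked points. They form the fiber product $\CE\times_{p(\CE)}\CE$, with $\ev_1,\ev_2$ the two projections. Those with nodal domain form the diagonal, which has codimension two.

Up to homotopy, $p|_\CE$ is the restriction of $\pi$ over $Z''$, and $\CE\subset W$ is the restriction of $i$. Regard $c$ as a class in $H_*(\CE)$. Since $i_*c=0$, it bounds in a relatively compact open set $W'\supset\CE$. All admissible maps meeting $W'$ lie in a compact subset of a larger relatively compact open set $\mathcal X\subset W$, on which $J$ is tamed by a symplectic form. Let $\CM$ be the space of admissible maps with $\ev_2\in W'$. By Theorem \ref{thm:vfc}(i), the map $\ev_2\colon\CM\to W'$ is proper. Poincar\'e duality therefore defines an operator $D\colon H^*(W)\to H^{*-2}(W')$ by
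\[\int_{W'}Db\cup\gamma=\int^{\mathrm{vir}}\ev_1^*b\cup\ev_2^*\gamma\qquad\text{for all }\gamma\in H_c^*(W').\]
On $\ev_2^{-1}(\CE)$ the virtual class agrees with the fundamental class away from the diagonal, hence everywhere. Taking $\gamma\in H^*_c(\CE)$, we get
\[(Db)|_\CE=p^*p_!(b|_\CE).\]
Thus, for every $b\in H^*(W)$,
\[\langle b,i_*\pi^!\pi_*c\rangle=\langle p^*p_!(b|_\CE),c\rangle=\langle Db,c\rangle=0,\]
because $c$ bounds in $W'$.
\end{proof}

\section{Kirwan Surjectivity}\label{sec:surj}

Fix a unit vector $X\in\kk$ and let $S\subset K$ be the circle it generates. We first show that the points with infinite stabilizer cause no obstruction. Arguments of this type go back to Duflot \cite{Duf}; for nonabelian groups compare \cite{GR}.

\begin{lemma}\label{lem:free}
Let $L$ be a closed oriented $K$-manifold and $L^\circ$ the set of points with finite stabilizer. Then $H_*^S(L^\circ)\to H_*^S(L)$ is injective.
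\end{lemma}

\begin{proof}
Put $F=L\setminus L^\circ=K\cdot L^S$. Let $K$ act freely on $S^{4n+3}$ in the standard way, and let $\theta$ generate $H^4(BK)$. The fiber of
\[(L^S\times S^{4n+3})/N_K(S)\longrightarrow F_n:=(F\times S^{4n+3})/K\]
over the class of $(x,v)$ is the set of circle subgroups of $K_x$. This is a point or $\R P^2$. By the Vietoris--Begle theorem, the map is a rational homology isomorphism. Its source is doubly covered by $L^S\times\C P^{2n+1}$, where $\theta$ becomes a nonzero multiple of the square of the hyperplane class. Hence cap product with $\theta$ is injective on $H_k(F_n)$ for $k>\dim L+2$.

For fixed $k$ and large $n$, duality in $(L\times S^{4n+3})/K$ gives
\[H_K^k(L,L^\circ)\cong H_{\dim L+4n-k}(F_n).\]
So $\theta$ acts injectively on $H^*_K(L,L^\circ)$. It acts nilpotently on $H^*_K(L^\circ)=H^*(L^\circ/K)$. The connecting map of the pair therefore vanishes, and $H_K^*(L)\to H^*_K(L^\circ)$ is onto. Now apply \eqref{eq:TG}.
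\end{proof}

\begin{proposition}\label{prop:wall}
Let $K\times A$ act on $(M,\alpha)$ and put $M^+=\{\Psi^X>0\}$. Then $H_*^{S\times A}(M^+)\to H_*^{S\times A}(M)$ is injective.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sub:setup}. Since $l$ is arbitrary, it suffices to show that $H^S_*(M^+_A)\to H^S_*(M_A)$ is injective. By Lemma \ref{lem:free} for $L=M_A$, we may replace $M_A$ by $M^\circ_A$.

The equivariant map $\eta\colon\Lambda\to S^2=K/S$ is a fiber bundle, and $\Lambda=K\times_SY^\pm$ with $Y^\pm=\eta^{-1}(\pm X)$. The set $M^+\subset\Lambda$ is the preimage of the open hemisphere around $X$, so $Y^+\subset M^+$ is a homotopy equivalence. Consequently the natural map
\[\rho\colon H_*^S(\Lambda_A)\to H_*^K(\Lambda_A)=H_*(W)\]
induces isomorphisms from both $H^S_*(M^+_A)$ and $H_*^S(Y^-_A)$ onto $H_*(W)$.

Identify $H_*^S(Z^\circ_A)$ with $H_*(P)$ through $z\mapsto(z,-X)$. Then $\pi_*$ is the natural map $H_*^S(Z^\circ_A)\to H_*^K(Z^\circ_A)$. The Thom isomorphism for $Z^\circ\subset M^\circ$ gives an exact sequence
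\[H_{*-2}(P)\xrightarrow{\ \partial\ }H_*^S(\Lambda_A)\longrightarrow H_*^S(M^\circ_A),\]
in which $\partial$ sends a class to the normal sphere bundle over it. Forming this sphere bundle commutes with passing from $S$ to $K$, so
\begin{equation}\label{eq:rho}
\rho\,\partial=\pm\, i_*\pi^!\pi_* .
\end{equation}

Suppose that $b\in H_*^S(M_A^+)$ vanishes in $M^\circ_A$. Its image in $H_*^S(\Lambda_A)$ is then $\partial c$ for some $c$. Intersect with the closed cooriented submanifold $Y^-_A\subset\Lambda_A$. Each normal sphere meets it transversely in the single point $-X$. So the intersection map
\[H_*^S(\Lambda_A)\to H^S_{*-2}(Y_A^-)\cong H_{*-2}(W)\]
sends $\partial c$ to $\pm i_*c$. Since $M^+$ is disjoint from $Y^-$, we conclude that $i_*c=0$. Proposition \ref{prop:sweep} and \eqref{eq:rho} give $\rho\,\partial c=0$. As $\rho$ induces an isomorphism on $H_*^S(M_A^+)$, it follows that $b=0$.
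\end{proof}

\begin{theorem}\label{thm:main}
Let a nonabelian compact connected Lie group $G$ act on a closed contact manifold $(M,\alpha)$, preserving $\alpha$, with $0$ a regular value of $\Psi$. If $\nu\neq0$ and $\Psi$ is transverse to $\R_{>0}\nu$, then $\kappa_\nu\colon H^*_{G_\nu}(M)\to H^*(M_\nu)$ is surjective.
\end{theorem}

\begin{proof}
Choose a maximal torus $T$ with $\nu\in\ft$. By \eqref{eq:end} and Ehresmann's theorem, $\Phi$ is a fiber bundle over a small ball $C$ centered at $\nu$. Choose $\nu'\in C$ in an open Weyl chamber. Let $X$ be the highest root of a simple factor of $\g$ with respect to this chamber, scaled to unit length. Then $X$ lies in the closed chamber and $\langle\nu',X\rangle>0$.

Let $K\to G$ be the homomorphism associated with this root, so that $S$ maps onto the circle generated by $X$. Let $A\subset T$ be the identity component of the kernel of the root. It commutes with the image of $K$, and $S\times A\to T$ is a finite covering. For small $\delta$, Propositions \ref{prop:half} and \ref{prop:wall} show that both maps
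\[H^T_*(\Phi^{-1}B(\nu',\delta))\longrightarrow H_*^T(\{\Psi^X>0\})\longrightarrow H_*^T(M)\]
are injective. The inclusions of $\Phi^{-1}B(\nu',\delta)$ and $\Phi^{-1}(\nu)$ in $\Phi^{-1}(C)$ are homotopy equivalences. Hence $H_T^*(M)\to H_T^*(\Phi^{-1}(\nu))$ is surjective. Taking invariants under the Weyl group of the connected group $G_\nu$ completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Homology Spheres}\label{sub:spheres}

Let $M$ be a rational homology sphere with an action as in Theorem \ref{thm:main}. At a $T$-fixed point, $\Psi$ would lie in $\ft$ by equivariance and be orthogonal to $\ft$ by its definition. It would thus vanish, contrary to regularity. So $M^T$ is empty, and $H_G^*(M)$ is a torsion module by the localization theorem. The Euler class $e\in H^*(BG)$ of the Borel fibration is therefore nonzero, and the Gysin sequence gives
\[H_G^*(M)=H^*(BG)/(e),\qquad H_{G_\nu}^*(M)=H^*(BG_\nu)/(e).\]
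By Theorem \ref{thm:main}, every class in $H^*(M_\nu)$ is a characteristic class of the principal $G_\nu$-orbibundle over $M_\nu$. In particular, $M_\nu$ has no odd cohomology.

\subsection{Actions of \texorpdfstring{$SU(2)$}{SU(2)}}

Let $G=SU(2)$ and let $0$ be a regular value. Then $G$ acts locally freely on all of $M$. With $M^-=\{\Psi^X<0\}$, Proposition \ref{prop:wall} gives the exact sequence
\[0\longrightarrow H_c^*(M^-/S)\longrightarrow H_S^*(M)\longrightarrow H^*(M_X)\longrightarrow0 .\]
The oriented orbifold $M^-/S$ is homotopy equivalent to $M_X$, so the outer terms have equal total dimension. By \eqref{eq:TG}, the middle term has dimension $2\dim H^*(M/G)$. Hence
\[\dim H^*(M_X)=\dim H^*(M/G),\]
and the total Betti number of the symplectic quotient does not depend on the contact structure.

\subsection{Tori of Rank One and Two}\label{sub:tori}

In Example \ref{ex:T3}, the quotient $M_\nu$ consists of $k$ annuli. So $\kappa_\nu$ is not surjective for $k\geq2$.

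For $T^2$, take the Milnor open book of $z_1^k+z_2^k$ on $S^3$. Its binding has $k$ components and its page has first Betti number $(k-1)^2$. By the construction of Lutz \cite{Lut} and Bourgeois \cite{Bou}, there is a contact form $\alpha_0+\varphi_1\,d\theta_1-\varphi_2\,d\theta_2$ on $M=S^3\times T^2$, where $\varphi_1+i\varphi_2$ vanishes transversely on the binding and has the pages as preimages of rays. The moment map of $T^2$ is $(\varphi_1,-\varphi_2)$. Thus $M_0$ is the binding and $M_\nu$ is a page, while $H^*_{T^2}(M)=H^*(S^3)$. Again $\kappa_\nu$ is not surjective for $k\geq2$.

\section{The Cokernel of the Kirwan Map}\label{sec:coker}

Let $G$ be compact, connected and nontrivial, and let $0$ be a regular value of $\Psi$. We orient $M_0=Z/G$ by its contact form. By Sard's theorem and equivariance, $\Phi$ has a regular value $\nu\neq0$ in an open Weyl chamber. Near $Z$, the map $\Psi$ is the projection $Z\times B(0,\epsilon)\to B(0,\epsilon)$. Hence
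\[\overline M_\nu=\Psi^{-1}(\R_{\geq0}\,\nu)/T\]
is a compact orbifold with interior $M_\nu$ and boundary $Z/T$. The boundary is a $G/T$-orbibundle over $M_0$. Orientations of $M$, $\g$ and $\ft$ orient $\overline M_\nu$. Up to one overall sign, the boundary orientation is the one given by $M_0$ and $G/T$.

\begin{theorem}\label{thm:coker}
The Poincar\'e pairing of $M_0$ vanishes on $I=\operatorname{im}\kappa_0$. If $G$ is nonabelian, then $I=I^\perp$, and a class in $H^*(M_0)$ lies in $I$ if and only if its pullback to $Z/T$ extends over $\overline M_\nu$.
\end{theorem}

\begin{proof}
Let $L$ be the image of $H^*(\overline M_\nu)\to H^*(Z/T)$. By Poincar\'e--Lefschetz duality, $L=L^\perp$. The image $I_T$ of $H_T^*(M)\to H^*(Z/T)$ is contained in $L$. Choose $\beta\in H^*(BT)$ of degree $\dim G/T$ with integral $1$ over $G/T$. For $b,b'\in I$, both $b$ and $b'\beta$ lie in $I_T$, so
\[\int_{M_0}b\,b'=\pm\int_{Z/T}b\,b'\beta=0 .\]

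If $G$ is nonabelian, Theorem \ref{thm:main} gives $I_T=L$. By \eqref{eq:TG},
\[|\mathcal W|\dim I=\dim I_T=\tfrac12\dim H^*(Z/T)=\tfrac12|\mathcal W|\dim H^*(M_0).\]
Together with $I\subset I^\perp$, this proves $I=I^\perp$. Finally, averaging over $\mathcal W$ shows that $I=I_T^{\mathcal W}=L\cap H^*(M_0)$.
\end{proof}

In particular, $\kappa_0$ is never surjective when $G$ is nontrivial and $M_0$ is nonempty. For nonabelian groups, its image is as large as the pairing allows.

\begin{corollary}
Let $G$ be nonabelian and $d=\dim M_0$. For each $k$ there is an exact sequence
\[0\longrightarrow I^k\longrightarrow H^k(M_0)\longrightarrow (I^{d-k})^*\longrightarrow0 .\]
Consequently, $\dim H^k(M_0)\leq\dim H_G^k(M)+\dim H^{d-k}_G(M)$. If $H_G^{\mathrm{odd}}(M)=0$, then $\kappa_0$ has image $H^{\mathrm{even}}(M_0)$ and cokernel $H^{\mathrm{odd}}(M_0)$.
\end{corollary}

\begin{proof}
The sequence restates $I=I^\perp$, and the inequality follows from it. Since $d$ is odd, $H^{\mathrm{even}}(M_0)$ has half the dimension of $H^*(M_0)$. If it contains $I$, the two spaces coincide.
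\end{proof}

\begin{example}
For the homology spheres of Section \ref{sub:spheres}, the map $H^*(BG)\to H^{\mathrm{even}}(M_0)$ is surjective. In particular, $M_0$ is connected or empty. For the two-torus action of Section \ref{sub:tori}, on the other hand, $I$ consists of the constants and $\dim H^*(M_0)=2k$. With Example \ref{ex:T3}, this shows that the equality $I=I^\perp$ and the bound on Betti numbers fail for both $S^1$ and $T^2$.
\end{example}

\end{document}
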